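\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nul}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{wrn}[thm]{Warning}

\newcommand{\angs}[1]{\langle #1\rangle}
\newcommand{\cop}{\text{\copyright}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{Sp}}
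\newcommand{\PrL}{\mathbf{Pr}^{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\colim}{colim}

\title{The universal cyclotomic object and Kaledin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cyclotomic object is a functor on one small $\infty$-category that turns a
fixed set of cocones into colimits. Hence there is a universal one. From this
we obtain a short proof of the theorem of Barwick and Glasman that settles a
conjecture of Kaledin, for every supernatural degree and all stable
presentable coefficients. The proof uses neither the self-duality of the
Burnside $\infty$-category nor homotopy orbits of $\infty$-categories.
\end{abstract}

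\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Summary}

We give a short proof of the base change theorem for cyclotomic objects.
Kaledin \cite[(0.1)]{Kal} proposed that cyclotomic complexes should arise from
cyclotomic spectra by a pullback of ``brave new schemes.'' Barwick and Glasman
made this precise and proved it in the following form \cite[Th.~4.3]{BG}.
Suppose $N$ is a supernatural number and $\bA$ is a stable presentable
$\infty$-category. Write $\bA_{\Phi_N}$ for the $\infty$-category of
$N$-cyclotomic objects of $\bA$, and put
$\bA_{\Psi_N}=((\bA^{\op})_{\Phi_N})^{\op}$. Then
\[
\Fun^L(\bA_{\Psi_N},\Sp)\simeq\Fun^L(\bA,\Sp)_{\Phi_N}
\quad\text{and}\quad
\bA_{\Psi_N}\simeq\bA\otimes\Sp_{\Psi_N}.
\]

Our argument has two steps.
\begin{enumerate}
\item A cyclotomic object is a functor on a small $\infty$-category $\bE$,
subject to two conditions: it preserves direct sums, and its structure maps
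exhibit left Kan extensions. Both conditions say that certain cocones become
colimits. Imposing these colimits on the presheaves on $\bE$ yields a
presentable $\infty$-category $\bU$ such that
\[
\Fun^L(\bU,\bV)\simeq\bV_{\Phi_N}
\]
for every cocomplete additive $\bV$.
\item The case $\bV=\bA^{\op}$ says that $\bA_{\Psi_N}\simeq\bU\otimes\bA$.
The theorem then follows from the tensor--hom adjunction and the equivalence
$\Sp\otimes\bA\simeq\bA$.
\end{enumerate}
These steps are Pr.~\ref{prp:universal} and Th.~\ref{thm:main}. The first
section sets up the definitions needed to state the theorem, and it includes
the verifications that they require. No result of \cite{BG} is assumed. The
comparison with orthogonal spectra in \cite{BG} is a separate matter, which we
neither use nor reprove.

\subsection*{Earlier work}
The only earlier proof we know is the one in \cite{BG}, which has two stages.
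The first identifies cyclonic objects of $\bA$ with both
$\Fun^L(\Sp_{\cop_N},\bA)$ and $\Sp_{\cop_N}\otimes\bA$, using the
self-duality of the Burnside $\infty$-category \cite[Pr.~2.11]{BG}. The second
carries the action by geometric fixed points across these identifications,
forms homotopy orbits in $\PrL$, rewrites them as a limit along right adjoints,
and commutes them past the tensor product. For this, both identifications must
be coherently equivariant, a point that is left implicit there and needs some
care (see \ref{wrn:adjoints}). Here the action is part of the indexing
$\infty$-category $\bE$ from the start. The self-duality and the entire second
stage drop out, and there is no equivariance to check.

\subsection*{Origins}
The description of cyclotomic objects as functors on $\bE$ is due to Barwick
and Glasman \cite[3.21]{BG}, although their proof of the theorem goes through
homotopy fixed points instead. The passage to opposites in step (2) is the one
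they apply to cyclonic objects in \cite[Pr.~2.11]{BG}.
Lm.~\ref{lem:additive} and its proof are Glasman's \cite[Lm.~2.20]{Gla}.
Presenting a category by distinguished cocones is the method of sketches
\cite{BE}; for $\infty$-categories see \cite[\S 5.3.6]{HTT}, and for its
relation to tensor products see \cite[\S 5]{CGM}. Our contribution is the
observation that a single application of this method, to $\bE$, proves the
whole theorem.

\section{Cyclotomic objects}

The definitions in this section are those of \cite[\S\S 1--3]{BG}.

\begin{ntn}
Fix a supernatural number $N=\prod_p p^{v_p}$, where $0\le v_p\le\infty$. Let
$\frac1N\ZZ\subseteq\QQ$ be the group of fractions whose denominators divide
$N$. Let $M$ be the multiplicative monoid of positive integers generated by
the primes $p$ with $v_p=\infty$, and let $BM$ be the associated category with
one object. Division by any $n\in M$ is an automorphism of $\frac1N\ZZ$.

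We write $\bP(-)$ for presheaves of spaces, $\Fun^L$ for functors that
preserve small colimits, and $\PrL$ for the $\infty$-category of presentable
$\infty$-categories and such functors.
\end{ntn}

\begin{nul}
The \emph{cyclonic orbit category} $\bO$ has an object $\angs m$ for each
finite divisor $m$ of $N$. The groupoid of morphisms $\angs m\to\angs k$ is
empty unless $m\mid k$. If $m\mid k$, it is the action groupoid of
$\frac1N\ZZ$ on $\frac1N\ZZ/\frac1k\ZZ$, which is equivalent to
$B(\frac1k\ZZ)$. Composition is given by addition. The $\infty$-category
$\bF\subset\bP(\bO)$ of \emph{finite cyclonic sets} is spanned by the finite
coproducts of representables.

Suppose $a$ and $b$ divide $k$, and put $g=\gcd(a,b)$. The value of the
presheaf $\angs a\times_{\angs k}\angs b$ at $\angs m$ is empty unless
$m\mid g$, in which case it is
\[
B(\tfrac1a\ZZ)\times_{B(\frac1k\ZZ)}B(\tfrac1b\ZZ)
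\simeq\coprod_{k/\lcm(a,b)}B(\tfrac1g\ZZ).
\]
Choosing a point in each component for $m=g$ exhibits this presheaf as a
finite coproduct of copies of $\angs g$. Coproducts of presheaves are disjoint
and universal. So $\bF$ is closed under pullbacks, and its finite coproducts
are disjoint and universal. The $\infty$-category of spans
\[
\bC=A^{\eff}(\bF)
\]
is therefore semiadditive, with direct sums given by coproducts in $\bF$
\cite[Pr.~4.3]{Bar}. We take a small model for it.
\end{nul}

\begin{nul}
An element $n\in M$ acts on $\bO$ by the fully faithful functor that sends
$\angs m$ to $\angs{mn}$ and divides $1$- and $2$-morphisms by $n$. This is a
strict action of the commutative monoid $M$, so $M$ acts on $\bP(\bO)$ by
restriction. Restriction preserves limits and colimits, and it sends $\angs m$
to $\angs{m/n}$ if $n\mid m$ and to $\varnothing$ otherwise. Thus $M$ acts on
$\bF$ by functors that preserve pullbacks and finite coproducts, and hence on
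$\bC$ by functors $p_n\colon\bC\to\bC$ that preserve direct sums.

Let $\bE\to BM$ be the cocartesian fibration classified by this action; it is
the relative Burnside $\infty$-category of \cite[3.16]{BG}. Write
$j\colon\bC\to\bE$ for the inclusion of the fiber and
$\eta_n\colon j\to jp_n$ for the natural transformation formed by the
cocartesian edges over $n$.
\end{nul}

\begin{dfn}
Suppose $\bV$ is a cocomplete additive $\infty$-category. A \emph{cyclonic
object} of $\bV$ is a functor $\bC\to\bV$ that preserves finite direct sums.
These span a full subcategory $\bV_{\cop_N}\subset\Fun(\bC,\bV)$.

For $n\in M$ and $c\in\bC$, let $K_{n,c}$ be the $\infty$-category of pairs
$(w,f)$ with $w\in\bC$ and $f\colon p_nw\to c$. On $\Fun(\bC,\bV)$,
precomposition with $p_n$ has a left adjoint $i_n^\star$, the \emph{geometric
fixed point} functor. It is the left Kan extension \cite[\S 4.3.3]{HTT}
\begin{equation}\label{eqn:kan}
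(i_n^\star X)(c)=\colim_{(w,f)\in K_{n,c}}X(w).
\end{equation}
\end{dfn}

\begin{lem}[Glasman]\label{lem:additive}
The functor $i_n^\star$ preserves cyclonic objects.
\end{lem}

\begin{proof}
Suppose $X$ is cyclonic, and put $Y=i_n^\star X$. Since $K_{n,0}\simeq\bC$ has
the final object $0$, we have $Y(0)\simeq0$. Direct sums are products, and
$p_n$ preserves them, so the functor
\[
\oplus\colon K_{n,c}\times K_{n,c'}\to K_{n,c\oplus c'}
\]
is right adjoint to $(w,(f,f'))\mapsto((w,f),(w,f'))$. It is therefore
cofinal. The two projections from $K_{n,c}\times K_{n,c'}$ are cofinal as
well, because each factor has the initial object $(0,0)$ and so is weakly
contractible. Hence
\[
Y(c\oplus c')\simeq\colim_{K_{n,c}\times K_{n,c'}}\bigl(X(w)\oplus X(w')\bigr)
\simeq Y(c)\oplus Y(c'),
\]
and the components of this equivalence are induced by the projections from
$c\oplus c'$.
\end{proof}

\begin{dfn}\label{dfn:cyclotomic}
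Define $\bV'\to BM$ by the natural bijections
\[
\Mor_{/BM}(L,\bV')\cong\Mor(L\times_{BM}\bE,\bV)
\]
for simplicial sets $L$ over $BM$. By the dual of \cite[Cor.~3.2.2.13]{HTT},
this is a cartesian fibration with fiber $\Fun(\bC,\bV)$, and pullback along
$n$ is precomposition with $p_n$. Let $\pi$ be its restriction to the full
subcategory spanned by the cyclonic objects.

An edge from $X$ to $Y$ over $n$ thus amounts to a map $X\to Yp_n$. By
Lm.~\ref{lem:additive}, it is $\pi$-cocartesian exactly when its adjoint
$i_n^\star X\to Y$ is an equivalence. In particular, $\pi$ is a cocartesian
fibration, and it encodes the action of $M$ on $\bV_{\cop_N}$ by geometric
fixed points. The $\infty$-category of \emph{$N$-cyclotomic objects}
\[
\bV_{\Phi_N}=(\bV_{\cop_N})^{hM}
\]
is the $\infty$-category of cocartesian sections of $\pi$
\cite[Df.~3.20]{BG}.
\end{dfn}

We have not asked that $\bV$ be presentable, since we shall want to take
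$\bV=\bA^{\op}$.

\section{The universal cyclotomic object}

\begin{rec}\label{rec:localization}
Let $y\colon\bE\to\bP(\bE)$ be the Yoneda embedding, and suppose $S$ is a small
set of morphisms of $\bP(\bE)$. The $S$-local presheaves form a presentable
localization $S^{-1}\bP(\bE)$. For any cocomplete $\bV$, restriction along
\[
\bE\xrightarrow{\ y\ }\bP(\bE)\longrightarrow S^{-1}\bP(\bE)
\]
identifies $\Fun^L(S^{-1}\bP(\bE),\bV)$ with the full subcategory of
$\Fun(\bE,\bV)$ spanned by the functors whose colimit-preserving extension to
$\bP(\bE)$ inverts $S$ \cite[Th.~5.1.5.6, Prs.~5.5.4.15 and 5.5.4.20]{HTT}.
\end{rec}

\begin{cnstr}
We distinguish two families of cocones in $\bE$:
\begin{enumerate}
\item[(a)] the images under $j$ of the finite coproduct cocones of $\bC$,
including the empty one;
\item[(b)] for each $n\in M$ and $c\in\bC$, the cocone indexed by $K_{n,c}$
given by the following composite, which is natural in $(w,f)$:
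\[
jw\xrightarrow{\ \eta_n\ }jp_nw\xrightarrow{\ jf\ }jc.
\]
\end{enumerate}
Each distinguished cocone $\kappa\colon K^{\triangleright}\to\bE$, with vertex
$e$, determines a morphism of presheaves
\[
s_\kappa\colon\colim_{k\in K}y(\kappa(k))\to y(e).
\]
Let $S$ be the set of these morphisms, and put $\bU=S^{-1}\bP(\bE)$.
\end{cnstr}

\begin{prp}\label{prp:universal}
Suppose $\bV$ is a cocomplete additive $\infty$-category. Then restriction
along $\bE\to\bU$ is an equivalence
\[
\Fun^L(\bU,\bV)\simeq\bV_{\Phi_N}.
\]
\end{prp}

\begin{proof}
By the definition of $\bV'$, a section of $\bV'\to BM$ is a functor
$X\colon\bE\to\bV$. The section takes the object of $BM$ to $Xj$ and the edge
$n$ to $X\eta_n\colon Xj\to Xjp_n$. It is a section of $\pi$ exactly when $Xj$
is cyclonic, that is, when $X$ turns the cocones (a) into colimits. It is then
cocartesian exactly when each adjoint $i_n^\star(Xj)\to Xj$ is an equivalence.
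By \eqref{eqn:kan}, this says that $X$ turns the cocones (b) into colimits.

Now $X$ turns $\kappa$ into a colimit exactly when the colimit-preserving
extension of $X$ inverts $s_\kappa$. So $\bV_{\Phi_N}$ is the full subcategory
of $\Fun(\bE,\bV)$ described in \ref{rec:localization}.
\end{proof}

\section{Kaledin's conjecture}

\begin{rec}\label{rec:tensor}
We use three facts about the symmetric monoidal structure on $\PrL$. Here
$\bU$, $\bA$, and $\bV$ may be any presentable $\infty$-categories.
\begin{enumerate}
\item[(i)] $\Fun^L(\bA,\bV)$ is presentable \cite[Pr.~5.5.3.8]{HTT}, and
\[
\Fun^L(\bU\otimes\bA,\bV)\simeq\Fun^L(\bU,\Fun^L(\bA,\bV))
\]
by the universal property of the tensor product \cite[\S 4.8.1]{HA}.
\item[(ii)] $\bU\otimes\bA$ is equivalent to the $\infty$-category of
limit-preserving functors $\bU^{\op}\to\bA$ \cite[Pr.~4.8.1.17]{HA}. In other
words, $\bU\otimes\bA\simeq\Fun^L(\bU,\bA^{\op})^{\op}$.
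\item[(iii)] $\bA$ is stable if and only if the canonical functor
$\bA\to\bA\otimes\Sp$ is an equivalence \cite[Pr.~4.8.2.18]{HA}.
\end{enumerate}
\end{rec}

\begin{dfn}
Suppose $\bA$ is a stable presentable $\infty$-category. As in
\cite[\S 4]{BG}, we write $\Spec\bA$ for $\bA$ viewed as an object of the
opposite of the $\infty$-category of such. We put
\[
\Mod(\Spec\bA)=\Fun^L(\bA,\Sp),
\]
and the product notation $\Spec\bA\times\Spec\bA'$ stands for
$\Spec(\bA\otimes\bA')$. Since $\bA^{\op}$ is cocomplete and additive, we may
form the $\infty$-category of \emph{$N$-cocyclotomic objects}
\[
\bA_{\Psi_N}=((\bA^{\op})_{\Phi_N})^{\op}.
\]
\end{dfn}

\begin{thm}[Barwick--Glasman]\label{thm:main}
Suppose $N$ is a supernatural number, and suppose $\bA$ and $\bV$ are stable
presentable $\infty$-categories. Then $\bA_{\Psi_N}$ is stable and
presentable, and there are equivalences
\[
\bA_{\Psi_N}\simeq\bA\otimes\Sp_{\Psi_N}
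\quad\text{and}\quad
\Fun^L(\bA_{\Psi_N},\bV)\simeq\Fun^L(\bA,\bV)_{\Phi_N}.
\]
In particular,
\[
\Spec\bA_{\Psi_N}\simeq\Spec\bA\times\Spec\Sp_{\Psi_N}
\quad\text{and}\quad
\Mod(\Spec\bA_{\Psi_N})\simeq\Mod(\Spec\bA)_{\Phi_N}.
\]
\end{thm}

\begin{proof}
By Pr.~\ref{prp:universal} for $\bA^{\op}$ and by (ii),
\[
\bA_{\Psi_N}\simeq\Fun^L(\bU,\bA^{\op})^{\op}\simeq\bU\otimes\bA.
\]
This is presentable, and it is stable by (iii). Again by (iii),
\[
\bA\otimes\Sp_{\Psi_N}\simeq\bA\otimes\bU\otimes\Sp
\simeq\bU\otimes\bA\simeq\bA_{\Psi_N}.
\]
Finally, by (i) and Pr.~\ref{prp:universal} for the stable presentable
$\infty$-category $\Fun^L(\bA,\bV)$,
\[
\Fun^L(\bU\otimes\bA,\bV)\simeq\Fun^L(\bU,\Fun^L(\bA,\bV))
\simeq\Fun^L(\bA,\bV)_{\Phi_N}.\qedhere
\]
\end{proof}

\begin{nul}
The formula $\bA_{\Psi_N}\simeq\bU\otimes\bA$ makes $\bA_{\Psi_N}$ functorial
in $\bA$, and the equivalences of the theorem are then natural in $\bA$ and
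$\bV$. Taking $\bA=\Sp$ gives
$\bV_{\Phi_N}\simeq\Fun^L(\Sp_{\Psi_N},\bV)$.
\end{nul}

\begin{exm}
Suppose $R$ is a commutative ring, with derived $\infty$-category $\bD(R)$.
For any stable presentable $\bV$, both $\Fun^L(\bD(R),\bV)$ and
$\bD(R)\otimes\bV$ are the $\infty$-category of $R$-modules in $\bV$
\cite[Ths.~4.8.4.1 and 4.8.4.6]{HA}.

The image of $\angs1$ in $\bU$ determines a left adjoint
$\Sp\to\bU\otimes\Sp\simeq\Sp_{\Psi_N}$. Tensoring it with the free functor
$\Sp\to\bD(R)$ produces the square on the left, which exhibits
$\bD(R)_{\Psi_N}$ as $\bD(R)\otimes\Sp_{\Psi_N}$.
\[
\begin{tikzcd}
\bD(R)_{\Psi_N} & \Sp_{\Psi_N}\arrow[l]\\
\bD(R)\arrow[u] & \Sp\arrow[l]\arrow[u]
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\bD(R)_{\Phi_N}\arrow[r]\arrow[d] & \Sp_{\Phi_N}\arrow[d]\\
\bD(R)\arrow[r] & \Sp
\end{tikzcd}
\]
By the theorem and its naturality, $\Fun^L(-,\Sp)$ turns it into the square of
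left adjoints on the right. There the horizontal functors forget the action of
$R$, and the vertical ones evaluate at $\angs1$. The arrows point as in
Kaledin's square \cite[(0.1)]{Kal}.

In \cite[\S 0]{BG} the square of cyclotomic objects is drawn with its arrows
reversed, and the vertical functors are not specified. Base change holds in
that direction too, since
\[
\bD(R)_{\Phi_N}\simeq\Fun^L(\bU\otimes\bD(R),\Sp)
\simeq\Fun^L(\bD(R),\Sp_{\Phi_N})\simeq\bD(R)\otimes\Sp_{\Phi_N}.
\]
Tensoring $\Sp\to\bD(R)$ with any left adjoint $\Sp\to\Sp_{\Phi_N}$ thus gives
a square of that shape.
\end{exm}

\begin{wrn}\label{wrn:adjoints}
The route through homotopy orbits is sensitive to the choice of adjoints. The
proof of \cite[Th.~4.3]{BG} describes $\Sp_{\Psi_N}$ as a colimit in $\PrL$
along the functors $i_n^\star$, but the colimit should be taken along their
right adjoints $X\mapsto Xp_n$. Indeed, the colimit along the $i_n^\star$ is
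the limit along those right adjoints. An object $X$ of that limit satisfies
$X\angs m\simeq X(p_n\angs m)\simeq0$ whenever $n\in M$ does not divide $m$,
so it vanishes as soon as $M\neq\{1\}$. This affects neither the definition of
$\bA_{\Psi_N}$ in \cite{BG} nor the statement of the theorem, and the issue
does not arise in the proof above.
\end{wrn}

\end{document}
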